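# Anti-Poisson involutions of wreath product singularities and their Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu classified the anti-Poisson involutions of a Kleinian singularity $S=\mathbb C^2/\Gamma$ and described their fixed schemes and the preimages of these in the minimal resolution. We extend these results to the singularities $\mathbb C^{2n}/(\Gamma\wr\mathfrak S_n)$, for every $\Gamma$ and $n$. We classify the involutions and count the symplectic resolutions to which they lift. The fixed schemes are reduced for all $n$ if and only if $S^\theta$ is a principal divisor, and then they are Cohen–Macaulay. Their preimage in every projective symplectic resolution is Lagrangian, and we count its components. In the Hilbert scheme we express the multiplicities as explicit colengths, decide generic reducedness, and compute all multiplicities in dimension four.

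## 1. Introduction

An *anti-Poisson involution* of a conical symplectic singularity $X$ is a graded involution $\theta$ of $\mathbb C[X]$ that reverses the Poisson bracket. Motivated by Harish-Chandra modules, Hu [H1] considered three problems:

- classify these involutions up to graded Poisson conjugacy;
- describe the fixed scheme $X^\theta$;
- describe its scheme-theoretic preimage in a symplectic resolution.

### Known results

Let $1\ne\Gamma\subset SL_2(\mathbb C)$ be finite, $S=\mathbb C^2/\Gamma$ and $A=\mathbb C[S]$. Let $\rho:T\to S$ be the minimal resolution, with exceptional curves $C_1,\dots,C_r$ and Cartan matrix $\mathcal C$. Hu solved the three problems for $S$ [H1, Propositions 1.1, 1.2, 1.4 and Theorem 1.3]. We use her results in the following form.

There are at most three classes of involutions, listed explicitly. Each $\theta$ lifts to $T$, and $S^\theta$ is reduced. Write $A=A_+\oplus A_-$ for the even and odd parts. Call $\theta$ *principal* if $A_-=\xi A_+$ for some $\xi$, so that $S^\theta=\operatorname{div}\xi$. The only non-principal classes occur in type $A_r$, where $xy=z^{r+1}$:

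- **(N1)** $r$ is even and $\theta(x,y,z)=(-x,y,-z)$;
- **(N2)** $r$ is odd and $\theta(x,y,z)=(-x,-y,-z)$.

Let $L_1,\dots,L_b\subset T$ be the strict transforms of the curves in $S^\theta$. Let $a_i$ be the multiplicity of $C_i$ in $\rho^{-1}(S^\theta)$. In the principal case $(a_i)=\mathcal C^{-1}(\sum_jL_j\cdot C_i)$, and otherwise all $a_i=1$. Write $\theta(C_i)=C_{\tau i}$. Put $\varepsilon_i=1$ if $\theta$ fixes $C_i$ pointwise and $\varepsilon_i=0$ otherwise. All these data are computed in [H1].

Beyond surfaces, Losev and Yu [LY] studied involutions of certain isolated singularities. Hu [H2] recently described fixed schemes of four-dimensional nilpotent slices in type $A$. Baird [Ba] determined the components and cohomology of the smooth fixed locus in the Hilbert scheme of a smooth surface; that locus is generally smaller than the preimage considered here. Luan [Lu] and Minets–Živanović [MZ] computed multiplicities of other Lagrangians in Hilbert schemes.

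### New results

We treat the $2n$-dimensional singularities
$$X_n=\operatorname{Sym}^nS=\mathbb C^{2n}/\Gamma_n,\qquad \Gamma_n=\Gamma\wr\mathfrak S_n .$$
The case $n=1$ is [H1]. To my knowledge the three problems have not been treated for this family when $n\ge2$.

"Resolution" will mean projective symplectic resolution. One resolution is the Hilbert scheme $T^{[n]}$. In total there are $\prod_i((n-1)h+d_i)/d_i$ of them, where $h$ and $d_i$ are the Coxeter number and the degrees of the Weyl group [Be, BC].

**Theorem A (classification and lifting).** *Let $n\ge2$.*

1. *Unless $(\Gamma,n)=(\{\pm1\},2)$, passing from $S$ to $X_n$ gives a bijection on conjugacy classes of anti-Poisson involutions. In the exceptional case there are exactly two more classes, and they lift to no resolution.*
2. *Let $\theta$ be induced from $S$. If $\tau=1$, it lifts to every resolution. If $\tau\ne1$, the number of resolutions to which it lifts is as follows.*

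| Type | Number of resolutions |
|---|---|
| $A_{2s-1}$, $D_{s+1}$ | $\binom{ns}{s}$ |
| $A_{2s}$ | $\binom{ns+\lfloor n/2\rfloor}{s}$ |
| $E_6$ | $n(2n-1)(3n-1)(6n-5)/2$ |

In the remaining theorems $\theta$ is induced from $S$. Put $B=\mathbb C[S^\theta]$.

**Theorem B (the fixed scheme).** *The scheme $X_n^\theta$ is reduced for all $n$ if and only if $\theta$ is principal. More precisely:*

1. *If $\theta$ is principal, then $X_n^\theta$ is reduced and Cohen–Macaulay of dimension $n$. Its Hilbert series is given by*
$$\sum_{n,d}\dim\mathbb C[X_n^\theta]_d\,s^nt^d=\prod_{d\ge0}(1-s^2t^{d+2\deg\xi})^{-\dim (A_+)_d}\,(1-st^d)^{-\dim B_d}.$$
2. *Otherwise $X_n^\theta$ is reduced for $n\le2$. It is non-reduced in case (N1) for all $n\ge3$; in case (N2) with $r\ge3$ for $n=3$ and all $n\ge5$; and in case (N2) with $r=1$ for $n=5,7$ and all $n\ge9$.*

**Theorem C (the preimage).** *For every resolution $\pi:Y\to X_n$, the preimage $\pi^{-1}(X_n^\theta)$ is connected and all its irreducible components are Lagrangian. Their number is the coefficient of $q^n$ in*
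$$\prod_{m\ge1}\frac1{(1-q^{2m})(1-q^m)^{b+r}}.$$

Let $W_n\subset T^{[n]}$ be the scheme-theoretic preimage of $X_n^\theta$. Its components $\Lambda_{\nu,\lambda,\mu}$ are constructed in §5. They are indexed by a partition $\nu$, a $b$-tuple of partitions $\lambda$, and an $r$-tuple of partitions $\mu$, with $2|\nu|+|\lambda|+|\mu|=n$. We write $\mu$ as a list $(m_1C_{i_1},\dots,m_lC_{i_l})$ of parts labelled by exceptional curves.

Let $i\mapsto i^*$ be the diagram involution given by dualizing representations of $\Gamma$. It is nontrivial exactly in types $A_r$ with $r\geq2$, $D_r$ with $r$ odd, and $E_6$. Put
$$g_{ij}=(\mathcal C^{-1})_{ij}+(\mathcal C^{-1})_{i^*j}.$$

**Theorem D (multiplicities).**

1. *The multiplicity of $\Lambda_{\nu,\lambda,\mu}$ in $W_n$ depends only on $\mu$. This number $\operatorname{mult}(\mu)$ is the colength (6.1), and*
$$\operatorname{mult}(\mu)\ge\prod_j\binom{a_{i_j}+m_j-1}{m_j}.$$
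2. *We have $\operatorname{mult}(\emptyset)=1$ and $\operatorname{mult}(C_i)=a_i$. If $\theta$ is principal, then*
$$\operatorname{mult}(C_i,C_j)=a_ia_j+g_{i,\tau j},\qquad \operatorname{mult}(2C_i)=\tfrac12\,(a_i^2+g_{i,\tau i}+\varepsilon_i).$$
*Otherwise these numbers are $\min(o_i,o_j)$ and $\lceil o_i/2\rceil$. Here $o_i=\min(i+1,r+1-i)$ in case (N1), and $o_i=\min(i,r+1-i)$ in case (N2). This determines the whole cycle $[W_2]$.*
3. *Let $\theta$ be principal and $\mu\ne\emptyset$. Then $\operatorname{mult}(\mu)=1$ if and only if $\mu=(mC_i)$ with $a_i=1$, and either $m=1$ or $g_{i,\tau i}+\varepsilon_i=1$.*
4. *For $n\ge2$, the scheme $W_n$ is generically reduced if and only if $r=1$, $\theta$ is of type (N2), and $n\le3$.*

For example, the central curve $C$ in type $E_8$ has multiplicity $15$ by [H1]. The components of $W_2$ labelled $(C,C)$ and $(2C)$ have multiplicities $285$ and $143$.

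Thus two features of the surface case fail in higher dimension: the existence of a lift and the reducedness of the fixed scheme.

We do not obtain a general closed formula for the colength (6.1) when $|\mu|\ge3$, and we do not describe how the components intersect. We also leave undecided the few small values of $n$ omitted from Theorem B(2).

## 2. Preliminaries

For a vector space $U$, put $\mathsf S^nU=(U^{\otimes n})^{\mathfrak S_n}$. It is spanned by the tensors $u^{\otimes n}$. Linear maps from $\mathsf S^nU$ are the same as homogeneous polynomial maps of degree $n$ from $U$.

Let $A$ be any commutative $\mathbb C$-algebra with an involution. For $f\in A$ let $p(f)=\sum_i1\otimes\dots\otimes f\otimes\dots\otimes1\in\mathsf S^nA$. The identity
$$(1+sf)^{\otimes n}=\exp\sum_{l\ge1}\frac{(-1)^{l-1}}{l}s^l\,p(f^l)\tag{2.1}$$
shows that the elements $p(f)$ generate $\mathsf S^nA$. Hence
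$$\mathsf S^nA=\mathsf S^nA_++p(A_-)\,\mathsf S^nA,\tag{2.2}$$
and the fixed scheme in $\operatorname{Spec}\mathsf S^nA$ has coordinate ring
$$R_n=\mathsf S^nA\,/\,(p(w):w\in A_-).$$

Now let $A=\mathbb C[S]$. The points of $X_n^\theta$ are sums of pairs $[Q]+[\theta Q]$ and of points of $S^\theta$.

**Lemma 2.1 (factorization).** *Let $c'\in X_{n'}^\theta$ and $c''\in X_{n''}^\theta$ have disjoint supports. The analytic germ of $X^\theta_{n'+n''}$ at $c'+c''$ is the product of the germs at $c'$ and $c''$. Over this germ, $W_{n'+n''}$ is identified with $W_{n'}\times W_{n''}$.*

*Proof.* Addition of cycles is equivariant and is étale at $(c',c'')$. Near that point it pulls $T^{[n'+n'']}$ back to $T^{[n']}\times T^{[n'']}$. Fixed schemes commute with products. ∎

We use the following results of Bellamy and Craw [BC, Theorems 1.2 and 1.5, Corollary 1.3], valid for $n\ge2$.

- Every resolution of $X_n$ is a Nakajima quiver variety for the affine Dynkin graph, with generic stability. The dimension vector is $n\delta$, and there is a one-dimensional framing at the extending vertex.
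- The space $N^1=N^1(T^{[n]}/X_n)_{\mathbb R}$ has linear coordinates $\delta,\alpha_1,\dots,\alpha_r$ in which the movable cone is the positive orthant. The facet $\delta=0$ corresponds to the Hilbert–Chow morphism.
- The walls $\alpha=m\delta$, for positive roots $\alpha$ and $0<m<n$, cut this cone into chambers. These chambers are the ample cones of the resolutions.

## 3. Proof of Theorem A

### Classification

Let $V=(\mathbb C^2)^n$, and let $N$ be the normalizer of $\Gamma_n$ in $GL(V)$. Then $\operatorname{Aut}_{\rm gr}(X_n)=N/\Gamma_n$, by the covering argument used in [H1] for $n=1$.

Indeed, the non-free locus in $V$ has codimension two, so its complement is the universal cover of the smooth locus of $X_n$. A graded automorphism lifts to this cover. The lift normalizes $\Gamma_n$, and it commutes with $\mathbb C^*$ because that group is connected. It extends to $V$ by Hartogs' theorem and is therefore linear.

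The codimension-two fixed spaces of elements of $\Gamma_n$ form two $\Gamma_n$-orbits:

- the $n$ spaces $\{v_i=0\}$, with pointwise stabilizer $\Gamma$;
- the $|\Gamma|\binom n2$ spaces $\{v_i=\gamma v_j\}$, with pointwise stabilizer of order two.

An element $g\in N$ can exchange these orbits only if $|\Gamma|=2$ and $n=2$.

Suppose that $g$ preserves both orbits. Then it permutes the $n$ summands of $V$, so modulo $\mathfrak S_n$ it is $\operatorname{diag}(g_1,\dots,g_n)$, with each $g_i$ normalizing $\Gamma$. Conjugating transpositions gives $g_ig_j^{-1}\in\Gamma$. Thus $g$ is induced by a graded automorphism of $S$. That automorphism is unique, and it scales the bracket by the same factor as $g$. This proves the bijection.

In the exceptional case, let $\kappa(v_1,v_2)=(v_1+v_2,v_1-v_2)/\sqrt2$. This is a symplectic involution in $N$. It exchanges the two orbits and commutes with the diagonal $GL_2$. Hence
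$$\operatorname{Aut}_{\rm gr}(X_2)=\operatorname{Aut}_{\rm gr}(S)\times\langle\kappa\rangle .$$
The two classes $\theta$ on the $A_1$ singularity therefore give exactly two further classes $\kappa\theta$.

### Lifting

An involution of $X_n$ induces a birational map of $T^{[n]}$ that is an isomorphism in codimension one. It therefore acts on $N^1$ and permutes the chambers of the movable cone. It lifts to a resolution exactly when it preserves the corresponding chamber.

The $r+1$ exceptional divisors of $T^{[n]}\to X_n$ are independent in $N^1$ by the negativity lemma, so they form a basis.

For $\kappa\theta$, the movable cone is two-dimensional and has two chambers. The involution exchanges the two exceptional divisors, so it acts nontrivially. It must then exchange the two boundary rays, and hence the two chambers. It lifts to neither resolution.

An induced involution $\theta$ preserves the Hilbert–Chow divisor and permutes the other exceptional divisors by $\tau$. So it acts trivially on $N^1$ exactly when $\tau=1$, and in that case it lifts to every resolution.

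Assume $\tau\ne1$. Since $\theta$ preserves the orthant and the facet $\delta=0$, it acts by $\delta\mapsto\delta$ and $\alpha_i\mapsto c_i\alpha_{\sigma i}$, with $c_i>0$. It takes the walls $\alpha_i=m\delta$ to walls, which forces $c_i=1$. Roots are primitive vectors, so preservation of the remaining walls shows that $\sigma$ permutes the positive roots. Thus $\sigma$ is a nontrivial diagram involution.

A chamber is convex, so it is $\sigma$-stable exactly when it meets the fixed subspace. Setting $\delta=1$, we must count the dominant regions of the arrangement
$$\bar\alpha=m,\qquad |m|<n,$$
where $\bar\alpha$ runs over the restrictions of the roots to the fixed subspace. For $A_{2s-1}$, $D_{s+1}$, $E_6$ and $A_{2s}$, these restrictions form root systems of type $C_s$, $B_s$, $F_4$ and $BC_s$ respectively.

For a reduced irreducible root system the count is $\prod_i((n-1)h+d_i)/d_i$ [At2]. For $B_s$ and $C_s$ we have $h=2s$ and $d_i=2i$. For $F_4$ we have $h=12$ and degrees $2,6,8,12$. This gives the first and third rows of the table.

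For $BC_s$ we use the finite field method [At1]. Let $q$ be a large prime. The characteristic polynomial $\chi(q)$ counts the $x\in\mathbb F_q^s$ for which the points $0,\pm x_1,\dots,\pm x_s$ have pairwise cyclic distance at least $n$. Up to signed permutations, these are the integer sequences with
$$x_1\ge n,\qquad x_{i+1}-x_i\ge n,\qquad q-2x_s\ge n.$$
Therefore
$$\chi(q)=2^ss!\binom{(q-1)/2-\lfloor n/2\rfloor-s(n-1)}{s}.$$
By Zaslavsky's theorem, the number of dominant regions is $|\chi(-1)|/(2^ss!)=\binom{ns+\lfloor n/2\rfloor}{s}$. ∎

## 4. Proof of Theorem B

### Double covers

The principal case follows from a statement about arbitrary double covers.

**Theorem 4.1.** *Let $A$ be a finitely generated commutative $\mathbb C$-algebra with an involution $\theta$. Suppose $A_-=\xi A_+$, where $\xi$ is a nonzerodivisor, and put $B=A/\xi A$. For $0\le 2k\le n$, let $M_k=\mathsf S^kA_+\otimes\mathsf S^{n-2k}B$. There are algebra maps*
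$$\phi_k:R_n\to M_k,\qquad f^{\otimes n}\mapsto(f\,\theta f)^{\otimes k}\otimes\bar f^{\otimes(n-2k)},$$
*and ideals $R_n=F_0\supset F_1\supset\dots\supset F_{\lfloor n/2\rfloor+1}=0$, such that $\phi_k$ induces an isomorphism*
$$F_k/F_{k+1}\xrightarrow{\ \sim\ }\mathsf S^k(\xi^2A_+)\otimes\mathsf S^{n-2k}B=(\xi^2)^{\otimes k}M_k .$$
*In particular, if $A$ and $B$ are reduced, then so is $R_n$.*

*Proof.* Consider the algebra map $A^{\otimes n}\to A^{\otimes k}\otimes B^{\otimes(n-2k)}$ given by
$$f_1\otimes\dots\otimes f_n\mapsto f_1\theta f_2\otimes\dots\otimes f_{2k-1}\theta f_{2k}\otimes\bar f_{2k+1}\otimes\dots\otimes\bar f_n.\tag{4.1}$$
It sends $p(f)$ to $p(f+\theta f)\otimes1+1\otimes p(\bar f)$. So its restriction to $\mathsf S^nA$ lands in $M_k$ and kills $p(A_-)$. This defines $\phi_k$.

*Step 1: a filtration.* Let $G_j\subset\mathsf S^nA$ be the ideal spanned by symmetrized tensors with at least $j$ factors in $\xi A$. Let $\bar G_j$ be its image in $R_n$. Reducing the last $n-j$ factors modulo $\xi$ gives an isomorphism
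$$G_j/G_{j+1}\cong\mathsf S^j(\xi A)\otimes\mathsf S^{n-j}B=\xi^{\otimes j}\,\mathsf S^jA\otimes\mathsf S^{n-j}B,$$
as one sees by choosing a vector space complement to $\xi A$. For $w\in A_-$, multiplication by $p(w)$ becomes multiplication by $p(w)\otimes1$.

Since $\xi^{\otimes j}\mathsf S^jA_+=\mathsf S^jA_-$, equation (2.2) now gives a surjection
$$\sigma_j:\mathsf S^jA_-\otimes\mathsf S^{n-j}B\twoheadrightarrow\bar G_j/\bar G_{j+1}.$$
For $w\in A_-$ and $a\in A_+$, let $\langle w,a\rangle_j$ be the coefficient of $s^j$ in $(a+sw)^{\otimes n}$. Then $\sigma_j$ sends $w^{\otimes j}\otimes\bar a^{\otimes(n-j)}$ to the class of $\langle w,a\rangle_j$.

For odd $j$ this element is odd, so it vanishes in $R_n$. Hence $\bar G_{2k+1}=\bar G_{2k+2}$. Put $F_k=\bar G_{2k}$.

*Step 2: the image.* By (4.1), $\phi_k$ kills $\bar G_{2k+1}=F_{k+1}$. Moreover $\phi_k\sigma_{2k}=\psi\otimes\mathrm{id}$, where
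$$\psi:\mathsf S^{2k}A_-\to\mathsf S^k(\xi^2A_+),\qquad w^{\otimes2k}\mapsto(-w^2)^{\otimes k}.$$
After removing the powers of $\xi$ and the sign, $\psi$ becomes the algebra map $\mathsf S^{2k}A_+\to\mathsf S^kA_+$ sending $p(a)$ to $2p(a)$. So $\psi$ is surjective, and $\phi_k$ has the stated image on $F_k/F_{k+1}$.

*Step 3: injectivity.* It remains to show that $\sigma_{2k}$ kills $\ker\psi\otimes\mathsf S^{n-2k}B$. It suffices to prove that, for $c_i\in\mathbb C$, $w_i\in A_-$ and $a\in A_+$,
$$\sum_ic_i(w_i^2)^{\otimes k}=0\quad\Longrightarrow\quad\sum_ic_i\langle w_i,a\rangle_{2k}=0\ \text{ in }R_n.\tag{4.2}$$

Let $u=1+\epsilon a$, a unit of $A_+[[\epsilon]]$. Apply (2.1) to $w/u$. The odd power sums vanish in $R_n$, so in $R_n[[\epsilon,s]]$ we have
$$(u+sw)^{\otimes n}=u^{\otimes n}\exp\Big(-\sum_{l\ge1}\frac{s^{2l}}{2l}\,p\big((w^2)^lu^{-2l}\big)\Big).$$
The coefficient of $s^{2k}$ on the right is the value at $w^2$ of a homogeneous polynomial map $A_+\to R_n[[\epsilon]]$ of degree $k$. It is therefore a linear function of $(w^2)^{\otimes k}$.

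The hypothesis of (4.2) thus gives $\sum_ic_i\langle w_i,1+\epsilon a\rangle_{2k}=0$. Taking the coefficient of $\epsilon^{n-2k}$ proves (4.2).

Finally, $\prod_k\phi_k$ embeds $R_n$ in $\prod_kM_k$. This ring is reduced when $A$ and $B$ are. ∎

*Proof of Theorem B(1).* Reducedness and the Hilbert series follow at once, since the maps $\phi_k$ are graded.

The ring $A_+$ is Cohen–Macaulay of dimension two, and $B$ is Cohen–Macaulay of dimension one. So $M_k$ is Cohen–Macaulay of dimension $n$, being a ring of finite group invariants in $A_+^{\otimes k}\otimes B^{\otimes(n-2k)}$. It is finite over $R_n$, because (4.1) is surjective and $A^{\otimes n}$ is finite over $\mathsf S^nA$.

Each $F_k/F_{k+1}$ is isomorphic to $M_k$ as an $R_n$-module. Thus $R_n$ is an iterated extension of graded modules of depth and dimension $n$, and is Cohen–Macaulay. ∎

### The non-principal cases

*The case $n=2$.* Write $[f,g]=f\otimes g+g\otimes f$. The kernel of $R_2\to\mathsf S^2B$ is spanned by the elements $[w,w']$ and $[ww',a]$, with $w,w'\in A_-$ and $a\in A_+$. The relations $p(w)[w',a]=0$ give
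$$[w,w']=-p(ww'),\qquad[ww',a]=p(ww'a).$$
So every element of the kernel is $p(c)$ for some $c\in A_+$. Its value at $[Q]+[\theta Q]$ is $2c(Q)$, so it is nilpotent only if $c=0$. As $\mathsf S^2B$ is reduced, so is $R_2$.

*Nilpotents for larger $n$.* Let $\mathfrak m_+\subset A_+$ be the ideal of the origin. We first construct a linear map $\ell:A_+\to U$ and a nonzero form $H$ on $U$ such that
$$\ell(1)=0,\quad \ell(\mathfrak m_+^2)=0,\quad \ell(A_-\cdot A_-)=U,\quad H(\ell(w^2))=0\ \text{ for all }w\in A_-.\tag{4.3}$$
Here $A_-\cdot A_-$ denotes the span of products of two odd elements.

- If $r\ge2$, setting $y=0$ gives a map $A\to\mathbb C[x,z]/(x,z)^3$. Let $\ell$ take the quadratic part, and let $H$ be the discriminant. Then $\deg H=2$.
- If $r=1$, then $A=\mathbb C[u^2,uv,v^2]$, and $A_+$ is the sum of the components of degree divisible by $4$. Let $\ell$ take the quartic part $\sum c_iu^{4-i}v^i$. The cubic $H=c_1^3-4c_0c_1c_2+8c_0^2c_3$ vanishes on squares of quadratic forms, by direct substitution.

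If $f=a+w$ and $f(0)=0$, then $\ell(f\,\theta f)=-\ell(w^2)$. So $H(\ell(f\,\theta f))$ is divisible by the linear function $f(0)$. For $e\in\{1,2\}$ put $k=e\deg H$ and $n=2k-e$. Then
$$\Phi(f)=\left(\frac{H(\ell(f\,\theta f))}{f(0)}\right)^{e}$$
is a homogeneous polynomial of degree $n$ in a finite jet of $f$. Write $\Phi(f)=\Psi(f^{\otimes n})$ with $\Psi$ linear on $\mathsf S^nA$.

For odd $w$, the substitution $f\mapsto(1+\epsilon w)f$ changes neither $f(0)$ nor $f\,\theta f$ to first order. Hence $\Psi(p(w)f^{\otimes n})=0$, and $\Psi$ descends to $R_n$.

Choose $a\in A_-\cdot A_-$ with $H(\ell(a))\ne0$. Let $\eta\in R_n$ be the coefficient of $\epsilon^k$ in $(\sqrt{1+\epsilon a}\,)^{\otimes n}$. Then $\Psi(\eta)=H(\ell(a))^e\neq0$, so $\eta\ne0$.

On the other hand, $a$ vanishes on $S^\theta$. At a fixed cycle whose pairs are $[Q_i]+[\theta Q_i]$, the series $(\sqrt{1+\epsilon a}\,)^{\otimes n}$ takes the value $\prod_i(1+\epsilon a(Q_i))$. This has degree at most $n/2<k$. So $\eta$ vanishes at every point of $X_n^\theta$ and is a nonzero nilpotent.

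This proves non-reducedness for $n=3,6$ when $r\ge2$, and for $n=5,10$ when $r=1$. By Lemma 2.1, adding a general pair carries non-reducedness from $n$ to $n+2$. In case (N1), adding a general point of the curve $S^\theta$ carries it from $n$ to $n+1$. This proves Theorem B(2). ∎

## 5. Proof of Theorem C

The case $n=1$ is in [H1], so let $n\ge2$. The preimage is connected because $X_n^\theta$ is a cone and $\pi$ is proper with connected fibres.

**Pure dimension.** The symplectic leaves $\mathcal L$ of $X_n$ consist of the cycles
$$c=m_0[0]+m_1[P_1]+\dots+m_d[P_d]$$
with prescribed multiplicities and distinct points $P_j\ne0$. Such a leaf has dimension $2d$.

By [BC, Theorem 1.4], $\pi$ is étale locally over $c$ the affinization map of the quiver variety of the Ext-graph of $c$. Each $P_j$ corresponds to a simple module of dimension $\delta$, and $\delta$ lies in the radical of the affine Cartan form. So the Ext-graph is the disjoint union of:

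- the framed affine Dynkin graph, with dimension vector $m_0\delta$;
- $d$ framed one-loop graphs, with dimensions $m_1,\dots,m_d$.

The induced stability is generic. The central fibre for the first graph is Lagrangian, of pure dimension $m_0$, because that graph has an orientation without cycles [N, Theorem 5.8]. The other central fibres are punctual Hilbert schemes, which are irreducible of dimension $m_j-1$ [Br]. Hence $\pi^{-1}(c)$ has pure dimension $n-d$.

Hamiltonian flows of functions on $X_n$ lift to $Y$ and are locally transitive on $\mathcal L$. So $\pi^{-1}(\mathcal L)\to\mathcal L$ is analytically locally trivial. The involution preserves $\mathcal L$ and is anti-symplectic on it, so $\mathcal L^\theta$ is empty or smooth of pure dimension $d$. Every nonempty $\pi^{-1}(\mathcal L^\theta)$ therefore has pure dimension $n$, and so does their union.

**Isotropy.** Reflexive forms on klt varieties can be pulled back along arbitrary morphisms, compatibly with composition [Ke]. Let $\omega$ be the symplectic form of $X_n$. Let $f$ be the restriction of $\pi$ to the smooth locus of a reduced component of the preimage. Then $\theta f=f$, so $f^*\omega=f^*\theta^*\omega=-f^*\omega$. Thus the component is Lagrangian.

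**Independence of the resolution.** The number of components is
$$\dim H^{2n}_c(\pi^{-1}X_n^\theta,\mathbb Q)=\dim H_c^{2n}(X_n^\theta,R\pi_*\mathbb Q).$$
We recall the standard reason why $R\pi_*\mathbb Q$ is independent of $Y$.

Let the value of the moment map vary along a generic line. This extends $\pi$ to a projective map $\mathcal Y\to\mathcal X$ over $\mathbb A^1$. Here $\mathcal Y$ is smooth, $\mathcal X$ does not depend on the stability, and the map is an isomorphism away from $0\in\mathbb A^1$. The fibre dimensions above show that $\pi$ is semismall, so $\mathcal Y\to\mathcal X$ is small. By base change, $R\pi_*\mathbb Q$ is a shift of $IC_{\mathcal X}|_{X_n}$.

It therefore suffices to count the components for $Y=T^{[n]}$.

**The components of $W_n$.** Put $D=\bigcup L_j\cup\bigcup C_i$. We stratify by the type of the support cycle, as in [Ba]. A subscheme lies in $W_n$ exactly when its cycle on $T$ has the form
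$$\sum_h\nu_h\big([Q_h]+[\theta Q_h]\big)+\sum_jm_j[P_j],\qquad Q_h\notin D,\quad P_j\in D,$$
with all displayed points distinct.

By [Br], a pair contributes $2+2(\nu_h-1)=2\nu_h$ to the dimension of the stratum. A point moving on a component of $D$ contributes $m_j$. A point at a singularity of $D$ contributes only $m_j-1$.

By pure dimensionality, the components are the closures of the strata in which every $P_j$ is a smooth point of $D$. Such a stratum is irreducible once we specify $\nu$, the multiplicities $\lambda$ on the curves $L_j$, and the multiplicities $\mu$ on the curves $C_i$. Its closure is $\Lambda_{\nu,\lambda,\mu}$. Counting these labels gives the stated product. ∎

## 6. Proof of Theorem D

An *arc* will mean a smooth formal curve germ in $T$.

### Reduction to arcs

The scheme $W_n$ is defined by the functions $Z\mapsto\operatorname{Tr}_Z(w)$, for $w\in A_-$. Here $\operatorname{Tr}_Z(w)$ is the trace of multiplication by $w$ on $\mathcal O_Z$.

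The multiplicity of a component $\Lambda$ is the length of the intersection of $W_n$ with a transversal slice of complementary dimension at a general point. Indeed, near such a point $\mathcal O_{W_n}$ has a filtration with quotients $\mathcal O_\Lambda$, and the slice is cut out by a regular sequence on $\mathcal O_\Lambda$.

A general punctual subscheme $Z$ of length $m$ on a smooth curve $\{t=0\}$ lies on a transversal arc $\gamma$ [Br]. In local coordinates $(s,t)$, the nearby subschemes have ideals
$$\big(t^m+e_1t^{m-1}+\dots+e_m,\ \ s-c_0-c_1t-\dots-c_{m-1}t^{m-1}\big).$$
Those concentrated at one point of the curve are given by $e=0$. The germ $\gamma^{[m]}$ is a graph over the $e$-coordinates, so it is a transversal slice. Similar local reductions are used in [Lu, MZ].

By Lemma 2.1, we can treat separately each part of $\lambda$, each part of $\nu$, and the whole of $\mu$.

*A part $m$ of $\lambda$.* Locally $\theta(s,t)=(s,-t)$. A general $Z$ lies on an arc on which both $s$ and $t$ are parameters. The odd functions $s^lt$ realize every positive order on this arc, so their traces generate the maximal ideal of $\gamma^{[m]}$. This factor is smooth.

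*A part $m$ of $\nu$.* Identify the two surface germs by $\theta$. The factor is defined in $T^{[m]}\times T^{[m]}$ by $\operatorname{Tr}_{Z'}f=\operatorname{Tr}_{Z''}f$ for all local functions $f$. At a general point we may assume $Z'\subset\{t=0\}$ and $Z''\subset\{s=0\}$. The equations for $f=s^l$ and $f=t^l$ cut out a reduced point in $\{t=0\}^{[m]}\times\{s=0\}^{[m]}$. So the tangent space of the factor has dimension at most $2m$, and this factor is smooth too.

*The tuple $\mu$.* Choose general arcs $\gamma_j$ transversal to $C_{i_j}$, with parameters $t_j$. Write $w_j(t_j)=w|_{\gamma_j}$. The slice $\prod_j\gamma_j^{[m_j]}$ gives
$$\operatorname{mult}(\mu)=\dim_{\mathbb C}\ \frac{\mathbb C[[t_{jh}:1\le j\le l,\ 1\le h\le m_j]]^{\mathfrak S_{m_1}\times\dots\times\mathfrak S_{m_l}}}{\big(\sum_{j,h}w_j(t_{jh})\ :\ w\in A_-\big)}.\tag{6.1}$$

Each $w_j$ has order at least $a_{i_j}$. So the ideal in (6.1) is contained in the ideal generated by the power sums $p_{j,e}=\sum_ht_{jh}^e$ with $e\ge a_{i_j}$.

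In $m$ variables, Newton's identities give $(p_e:e\ge a)=(p_a,\dots,p_{a+m-1})$. This ideal vanishes only at the origin. It is therefore a complete intersection in a polynomial ring with weights $1,\dots,m$, and its colength is $a(a+1)\cdots(a+m-1)/m!$. This proves part (1).

The $p_{j,e}$ with $1\le e\le m_j$ are coordinates on the slice, and the higher power sums lie in the square of its maximal ideal. Consequently
$$\operatorname{mult}(\mu)=1\iff A_-\to\bigoplus_j\,(t_j)/(t_j^{m_j+1})\ \text{ is surjective}.\tag{6.2}$$

### The intersection of two arcs on $S$

**Lemma 6.1.** *Let $\gamma\ne\gamma'$ be arcs transversal to $C_i$ and $C_j$ at smooth points of the exceptional locus. Let $\hat A$ be the completion of $A$ at the origin. Then*
$$\dim_{\mathbb C}\ \mathcal O_\gamma\otimes_{\hat A}\mathcal O_{\gamma'}=\gamma\cdot\gamma'+g_{ij}.$$

*Proof.* Work on the resolution $\hat T$ of $\operatorname{Spec}\hat A$. We use three facts from [AV, Es].

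- For a reflexive module $M$, the sheaf $\widetilde M=\rho^*M/\text{torsion}$ is locally free.
- A vector bundle has this form exactly when it is globally generated and its dual has vanishing $H^1$.
- The nonfree indecomposable reflexive modules $M_1,\dots,M_r$ satisfy $c_1(\widetilde M_i)\cdot C_h=\delta_{ih}$ and $M_i^\vee\cong M_{i^*}$.

Choose a surjection $\hat A^d\to\mathcal O_\gamma$. Its kernel $K$ has depth two, so it is reflexive. On $\hat T$ we get an exact sequence
$$0\to\mathcal K\to\mathcal O^d\to\mathcal O_\gamma\to0,$$
where $\mathcal K$ is locally free, $H^0(\mathcal K)=K$ and $H^1(\mathcal K)=0$.

Dualizing gives $0\to\mathcal O^d\to\mathcal K^\vee\to\mathcal O_\gamma\to0$. Since $H^1(\mathcal O)=0$, the bundle $\mathcal K^\vee$ is globally generated. Thus $\mathcal K^\vee=\widetilde M$ for a reflexive module $M$. Its first Chern class is $[\gamma]$, so $M\cong M_i\oplus(\text{free})$. The reflexive modules $K$ and $M^\vee$ agree away from the origin, so $K\cong M_{i^*}\oplus(\text{free})$.

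Now consider the map $\varphi:\widetilde K\to\mathcal O^d$ between bundles of rank $d$. Its cokernel is $\rho^*\rho_*\mathcal O_\gamma$. Its determinant has divisor $\gamma+\sum_hn_hC_h$, of class $-c_1(\widetilde K)$. Intersecting with $C_h$ gives
$$\delta_{ih}-\sum_{h'}\mathcal C_{hh'}n_{h'}=-\delta_{i^*h}.$$
Hence $n_h=g_{ih}$.

The tensor product in the lemma is the cokernel of $\varphi|_{\gamma'}$. Its length is the order of $\det\varphi$ on $\gamma'$, which is $\gamma\cdot\gamma'+g_{ij}$. ∎

### Proof of part (2)

The values for $|\mu|\le1$ are immediate from (6.1).

Let $\theta$ be principal. Take arcs $\gamma_1,\gamma_2$ transversal to $C_i,C_j$, and write $f_1,f_2$ for the restrictions of $f\in A$. Put
$$\mathcal R=\mathbb C[[t_1,t_2]]/(\xi_1+\xi_2),\qquad\mathfrak d=(f_1-f_2:f\in A_+)\subset\mathcal R.$$
Since $A=A_+\oplus\xi A_+$, we have
$$\mathbb C[[t_1,t_2]]/(w_1+w_2:w\in A_-)=\mathcal R/\xi_1\mathfrak d,\qquad \mathcal R/\mathfrak d=\mathcal O_{\gamma_1}\otimes_{\hat A}\mathcal O_{\theta\gamma_2}.$$
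The element $\xi_1$ is a nonzerodivisor in $\mathcal R$, and $\mathcal R/\xi_1$ has length $a_ia_j$. By Lemma 6.1, when $\gamma_1\ne\theta\gamma_2$,
$$\dim\mathcal R/\xi_1\mathfrak d=a_ia_j+g_{i,\tau j}+\gamma_1\cdot\theta\gamma_2.\tag{6.3}$$

For $\mu=(C_i,C_j)$ the arcs are general and independent, so the last term is zero. This gives the first formula.

For $\mu=(2C_i)$ take $\gamma_1=\gamma_2=\gamma$ general. If $C_i$ is not pointwise fixed, then $\gamma$ and $\theta\gamma$ are disjoint. If it is, they meet transversally. So the last term of (6.3) is $\varepsilon_i$. The ring $\mathbb C[[t_1,t_2]]$ is free of rank two over its symmetric part, so (6.3) is twice (6.1). This gives the second formula.

In the non-principal cases, a general arc transversal to $C_i$ is
$$z=t,\qquad y=\beta(t)\,t^i,\qquad x=\beta(t)^{-1}t^{r+1-i},$$
with $\beta$ a general unit. The equation for $w=z$ gives $t_2=-t_1$, and then the equations for all odd powers of $z$ hold.

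Every other odd monomial is divisible by $x$ or $yz$ in case (N1), and by $x$ or $y$ in case (N2). These divisors are themselves odd, and the smaller of their orders along $C_i$ is $o_i$.

For two independent arcs the resulting ideal is therefore $(t_1^{\min(o_i,o_j)})$. For one arc the generators $w(t_1)+w(-t_1)$ are even series, and the ideal is $(t_1^{2\lceil o_i/2\rceil})$. Halving the latter colength finishes the proof.

### Proof of parts (3) and (4)

Let $\theta$ be principal. Surjectivity in (6.2) requires $a_{i_j}=1$ for every $j$. After division by $\xi$, it is then equivalent to surjectivity of
$$A_+\to\bigoplus_j\mathbb C[t_j]/(t_j^{m_j}).$$
A function has the same constant term on all the arcs, so there can be only one arc.

For $m=1$ there is no further condition. For $m\ge2$ the condition is that some element of $A_+$ has order one on a general arc. This does not depend on $m$, so it can be read from the formula for $\operatorname{mult}(2C_i)$. This proves (3).

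For (4), take $\mu$ to consist of $n$ parts equal to $1$ on one curve $C_i$. If $\theta$ is principal, then $\operatorname{mult}(\mu)>1$ by (3). If $\theta$ is non-principal and $r\ge2$, choose $i$ with $o_i\ge2$. By (2), surjectivity in (6.2) already fails for two of the arcs.

There remains case (N2) with $r=1$. Multiplication by $z^2=t_j^2$ and Nakayama's lemma show that (6.2) can be tested modulo $t_j^3$. The target then has dimension $\sum_j\min(m_j,2)$. The image is spanned by the restrictions of $x,z,y$, which are $t_j\beta_j^{-1}$ times $1,\beta_j,\beta_j^2$.

For general arcs the values $\beta_j(0)$ are distinct and $\beta_j'(0)\neq0$. Hermite interpolation by quadratic polynomials shows that the map is surjective exactly when $\sum_j\min(m_j,2)\le3$. This holds for every component of $W_n$ if and only if $n\le3$. ∎

## References

- **[AV]** M. Artin and J.-L. Verdier, *Reflexive modules over rational double points*, Math. Ann. 270 (1985).
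- **[At1]** C. Athanasiadis, *Characteristic polynomials of subspace arrangements and finite fields*, Adv. Math. 122 (1996).
- **[At2]** C. Athanasiadis, *Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes*, Bull. London Math. Soc. 36 (2004).
- **[Ba]** T. Baird, *Cohomology of fixed point sets of anti-symplectic involutions in the Hilbert scheme of points on a surface*, arXiv:2311.16287.
- **[Be]** G. Bellamy, *Counting resolutions of symplectic quotient singularities*, Compos. Math. 152 (2016).
- **[BC]** G. Bellamy and A. Craw, *Birational geometry of symplectic quotient singularities*, Invent. Math. 222 (2020); arXiv:1811.09979.
- **[Br]** J. Briançon, *Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$*, Invent. Math. 41 (1977).
- **[Es]** H. Esnault, *Reflexive modules on quotient surface singularities*, J. Reine Angew. Math. 362 (1985).
- **[H1]** M. Hu, *On certain Lagrangian subvarieties in minimal resolutions of Kleinian singularities*, arXiv:2504.08717.
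- **[H2]** M. Hu, *Codimension-4 singularities in nilpotent orbit closures and the symmetric pair $(\mathfrak{gl}_{p+q},\mathfrak{gl}_p+\mathfrak{gl}_q)$*, arXiv:2612.02422.
- **[Ke]** S. Kebekus, *Pull-back morphisms for reflexive differential forms*, Adv. Math. 245 (2013).
- **[LY]** I. Losev and S. Yu, *On Harish-Chandra modules over quantizations of nilpotent orbits*, arXiv:2309.11191.
- **[Lu]** Y. Luan, *Irreducible components of Hilbert scheme of points on non-reduced curves*, arXiv:2210.01170.
- **[MZ]** A. Minets and F. Živanović, *Equivariant multiplicities and mirror symmetry for Hilbert schemes*, arXiv:2602.14897.
- **[N]** H. Nakajima, *Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras*, Duke Math. J. 76 (1994).
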